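# Convergence of $q$-deformed lattice gauge theories and extrapolation in the level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast the real-time evolution of Kogut–Susskind lattice gauge theory, regularized by a quantum group at level $k$, approaches the undeformed theory. For every compact simple simply connected gauge group, in two and three space dimensions, local expectation values have an expansion to all orders in $1/(k+h^\vee)$. The remainder bounds are independent of the volume and polynomial in time. In the presence of a reflection symmetry the error is $O(k^{-2})$, and this rate is attained. A single level is therefore much less accurate than a cutoff on the electric flux. However, a stable linear combination of $O(\log(1/\varepsilon))$ levels, each polynomial in the time and in $\log(1/\varepsilon)$, gives accuracy $\varepsilon$.

## 1 Introduction

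Real-time evolution in non-abelian gauge theory is one of the main targets of quantum simulation. The usual starting point is the Hamiltonian of Kogut and Susskind [1]. Each of its links carries an infinite dimensional Hilbert space, so it has to be regularized before it fits on a finite machine. The simplest way is to discard electric fluxes above a cutoff. The resulting error is well understood: Tong, Albert, McClean, Preskill and Su [2] proved that a cutoff growing only polylogarithmically in $1/\varepsilon$ gives accuracy $\varepsilon$. Further estimates can be found in [3].

A second regularization replaces the gauge group $G$ by its quantum group at a root of unity, labelled by a level $k$. It was introduced for simulations by Zache, González-Cuadra and Zoller [4] and by Hayata and Hidaka [5], and it is related to the models of [6, 7, 8]. Only finitely many fluxes remain, and the recoupling moves from which the quantum circuits are built stay exactly unitary. The scheme has been run on a trapped-ion computer [9] and extended to fermionic matter [10].

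Its accuracy is much less clear. Fast convergence in $k$ was found in [4] for one plaquette and for a variational ground state. In [11] it is pointed out that observables must be extrapolated to $k=\infty$. Webb-Mack and Klco [12] expect convergence with a scaling comparable to that of the electric cutoff. To our knowledge, no error bound has been proved beyond a single plaquette. The difficulty is that the deformation changes matrix elements at all energies, whereas a cutoff affects only states of high energy.

We settle this question for real-time evolution. Let $F_k(t)$ be the expectation value of a local observable at time $t$, starting from the electric vacuum, and let $\kappa=k+h^\vee$. We show that for every $m\ge1$,

$$
\Big|F_k(t)-F_\infty(t)-\sum_{j=1}^{m-1}c_j\,\kappa^{-j}\Big|\le\Big(\frac{C\,(t+m)^{\alpha}}{\kappa}\Big)^{m}.
$$

The constants $C$ and $\alpha$ depend neither on the volume nor on the strength of the electric term. The couplings may vary in space and time, so adiabatic state preparation and Trotter circuits are included. The odd coefficients vanish when there is a reflection symmetry, but $c_2$ does not vanish in general. A single level must then be of order $\varepsilon^{-1/2}$, so the expectation of [12] fails if it is read as a statement about one level. After extrapolation it holds, in the sense that levels polylogarithmic in $1/\varepsilon$ suffice.

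The proof uses no $6j$-symbols, which are not explicitly known for general $G$. A truncated Dyson series is a rational function of the deformation parameter, with controlled degree and an explicit denominator. It is bounded at every level because the theory at that level is unitary. Markov's inequality turns these two facts into bounds on all derivatives. This last step is the polynomial method which Chen, Garza-Vargas, Tropp and van Handel [13] developed for random matrices, with the level in the role of the matrix size.

In section 2 we treat two plaquettes for $SU(2)$, where the power law can be seen explicitly. In section 3 we define the general model and collect the facts that we need. In section 4 we prove the expansion, show that its leading term is nonzero, and construct the extrapolation. We end with the questions that remain.

## 2 Two plaquettes for $SU(2)$

Let $\kappa=k+2$ and $[n]=\sin(\pi n/\kappa)/\sin(\pi/\kappa)$. States are networks of Wilson lines with spins $j=0,\frac12,\dots,\frac k2$, and $\Omega$ is the empty network. The operator $B_p^j$ inserts a loop of spin $j$ around the plaquette $p$. With $B_p=B_p^{1/2}$ we have

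$$
B_pB_p^j=B_p^{j-1/2}+B_p^{j+1/2},
$$

where spins outside the allowed range are omitted. The states $B^j_p\Omega$ are orthonormal. For one plaquette, the deformation is therefore just a cutoff.

This changes when two plaquettes $p,p'$ share an edge $e$. Let $P$ be the projection onto zero flux through $e$. We switch off the electric term for now and put

$$
F_k(t)=\big\|P\,e^{it(B_p+B_{p'})}\Omega\big\|^2 .
$$

**Proposition 2.1.** *For fixed $t>0$, with $J_n$ the Bessel functions,*

$$
F_k(t)=F_\infty(t)+\frac{\pi^2}{3\kappa^2t^4}\sum_{n\ge2}n^2(n^2-1)J_n(2t)^4+O(\kappa^{-4}).
$$

**Proof.** Write $e^{itB_p}=\sum_j\psi_jB_p^j$, and likewise for $p'$. Projecting two parallel lines onto total spin zero reconnects them and divides by the quantum dimension. Thus $PB^j_pB^{j'}_{p'}\Omega$ vanishes for $j\ne j'$. For $j=j'$ it is $[2j+1]^{-1}$ times the loop of spin $j$ around both plaquettes. These loops are orthonormal, so

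$$
F_k(t)=\sum_j\frac{|\psi_j|^4}{[2j+1]^2}.\tag{1}
$$

The same quantum dimensions appear in the variational energy of [4].

We have $|\psi_j|\le\sum_{l\ge2j}(2t)^l/l!$, and the Taylor series of $\psi_j$ agrees up to order $k$ with that for $k=\infty$. In the latter case $|\psi_j|=n|J_n(2t)|/t$, with $n=2j+1$. Since $[n]\ge1$, we may insert these values in (1) and drop the terms with $n>\kappa/2$, at a cost smaller than any power of $1/\kappa$. For the other terms we use

$$
[n]^{-2}=n^{-2}\Big(1+\frac{\pi^2(n^2-1)}{3\kappa^2}+O(n^4\kappa^{-4})\Big).\qquad\square
$$

The error thus comes from low spins, and it has a regular dependence on $1/\kappa$. Both features persist in general.

## 3 The Kogut–Susskind theory at level $k$

Let $G$ be compact, simple and simply connected, with dual Coxeter number $h^\vee$. Long roots have squared length 2, and $c(\lambda)=(\lambda,\lambda+2\rho)$ is the quadratic Casimir. Fix a positive integer $L$ such that $L(\lambda,\mu)\in2\mathbb Z$ for all weights, and put

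$$
\kappa=k+h^\vee,\qquad z_\kappa=e^{i\pi/(L\kappa)} .
$$

The quantum group at level $k$ defines a modular category $\mathcal C_k$ [14], which is unitary [15, 16]. Its simple objects are labelled by the dominant weights of level at most $k$. Their twists and dimensions are

$$
\theta_\lambda=z_\kappa^{Lc(\lambda)},\qquad d_\lambda=\prod_{\beta>0}\frac{\sin(\pi(\lambda+\rho,\beta)/\kappa)}{\sin(\pi(\rho,\beta)/\kappa)} .\tag{2}
$$

The fusion coefficients are at most the classical ones, and for fixed weights they equal them once $k$ is large. We fix a nontrivial irreducible representation $V$, for example the fundamental one, and consider only levels $k\ge k_0$ for which $V$ belongs to $\mathcal C_k$.

Let $\Gamma$ be a finite connected subgraph of $\mathbb Z^d\subset\mathbb R^3$, with $d=2$ or $3$. As in [7, 8], we thicken it to a handlebody $\mathcal N$, its $\frac14$-neighbourhood in the maximum norm, with boundary $\Sigma$. The tube around an edge $e$ is cut by a disc $D_e$ at the midpoint. A plaquette $p$ of $\Gamma$ meets $\Sigma$ in a square $\gamma_p$, which we orient. The curves $\gamma_p$ are pairwise disjoint.

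The Hilbert space $\mathcal H_k$ consists of the $\mathcal C_k$-coloured ribbon graphs in $\mathcal N$, modulo local relations. It is the Reshetikhin–Turaev space of $\Sigma$. We use the following standard facts [14, 17, 18].

**(a)** $\mathcal H_k$ is the orthogonal sum of the subspaces with given labels $\lambda_e$ on the discs $D_e$. The subspace in which all labels are zero is spanned by the empty graph $\Omega$, a unit vector. The electric operator $C_e$ is multiplication by $c(\lambda_e)$.

**(b)** For an oriented simple closed curve $\gamma\subset\Sigma$, the operator $B_\gamma$ inserts a copy of $\gamma$, coloured by $V$ and framed by $\Sigma$, in a collar of the boundary. Its adjoint corresponds to the opposite orientation. It is normal, and its eigenvalues are values of the character of $V$ on $G$, so $\|B_\gamma\|\le\dim V$. Operators of disjoint curves commute, and $B_\gamma$ commutes with $C_e$ if $\gamma$ misses $D_e$. We write $B_p=B_{\gamma_p}$.

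**(c)** A full twist of the tube at $D_e$ acts as $T_e=z_\kappa^{LC_e}$.

**(d)** A framed oriented link $\mathcal L$ in $\mathbb R^3$, coloured by $V$, has an invariant $J_{\mathcal L}(z)$ which at $z=z_\kappa$ is its value in $\mathcal C_k$. It is computed from a diagram by composing fixed matrices attached to the crossings and extrema. Their entries are Laurent polynomials in $z$. Hence the degree of $J_{\mathcal L}$, by which we mean the largest absolute value of an exponent, is at most a constant times the number of crossings and extrema. The mirror image has invariant $J_{\mathcal L}(1/z)$.

**(e)** At $z=1$ the matrices in (d) are the flips and pairings of $G$-modules. A full twist of a bundle of strands is the matrix $1+(z-1)L\mathbf C+O((z-1)^2)$, where $\mathbf C$ is the Casimir of $G$ on the tensor product of the strands.

We denote the undeformed theory by $k=\infty$. Here $\mathcal H_\infty$ is the gauge invariant part of $L^2(G^{\rm edges})$ and $\Omega=1$. The operator $C_e$ is the Casimir on the edge $e$, and $B_\gamma$ is the trace in $V$ of the holonomy along $\gamma$. The orthogonality, norm bound and commutation rules of (a) and (b) remain true.

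We consider Hamiltonians

$$
H(t)=\sum_ea_e(t)\,C_e+\sum_p\big(b_p(t)B_p+\overline{b_p(t)}B_p^*\big),\qquad |b_p(t)|\le1,\tag{3}
$$

with piecewise continuous couplings and arbitrary real $a_e$. The Kogut–Susskind Hamiltonian with coupling $g$ is the case $a_e=g^4/4$, $b_p=-1/2$, where $t$ is the time in lattice units divided by $g^2$. For $SU(2)$ and $d=2$ this is the model of [4].

**Definition 3.1.** Fix $s\ge4$. A *short curve* is an oriented simple closed polygon on $\Sigma$ with at most $s$ sides and length at most $s$. A *local observable* $O$ is a product of at most $s$ factors, each of which is $B_\gamma$ for a short curve or $f(C_e)$ with $|f|\le1$. All these curves and edges must lie within distance $s$ of some point $o$.

If $U(t)$ is the propagator of (3), the quantity to be studied is

$$
F_k(t)=\langle U(t)\Omega,\;O\,U(t)\Omega\rangle,\qquad t\ge0 .
$$

From now on $C$ denotes constants which depend only on $G$, $V$ and $s$, and which may change from line to line.

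## 4 Expansion in the inverse level and extrapolation

We will never compare vectors in different spaces $\mathcal H_k$. Instead we compare vacuum amplitudes of expressions which make sense at all levels. Let $P_{e,j}$ be the projection onto $LC_e=j$, for $j=0,1,2,\dots$

**Definition 4.1.** A *word* of length $n$ is a product $X$ of $n$ factors, each of which is some $P_{e,j}$, or $B_\gamma$ for a short curve. We write $\langle X\rangle_k=\langle\Omega,X\Omega\rangle$. An *amplitude* of length $n$ is a finite sum $\Psi_k=\sum_X\xi_X\langle X\rangle_k$ over words of length at most $n$, with complex coefficients that do not depend on $k$.

A reflection $\sigma$ of $\mathbb Z^3$ takes a word $X$ on $\Gamma$ to a word $\sigma X$ on $\sigma\Gamma$, and acts on amplitudes by linearity. Let $(z;z)_J=\prod_{j=1}^J(1-z^j)$.

**Lemma 4.2.** *For $n\ge1$ there are integers $J\le Cn^2$ and $r\le Cn$ with the following property. For each word $X$ of length at most $n$ there is a Laurent polynomial $A_X$ of degree at most $Cn^5$ such that $R_X=A_X/(z;z)_J^{\,r}$ satisfies:*

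1. *$\langle X\rangle_k=R_X(z_\kappa)$ for all $\kappa>J$;*
2. *$R_X$ is regular at $z=1$, and $R_X(1)=\langle X\rangle_\infty$;*
3. *$R_{\sigma X}(z)=R_X(1/z)$.*

**Proof.** Multiply $X$ on the left by $P_{e,0}$ for each edge whose disc is met by a curve of $X$. This does not change $\langle X\rangle_k$, and by (a) we now have $X\Omega=\langle X\rangle_k\,\Omega$. The word contains at most $r=O(n)$ projections.

At most $Cn$ strands cross any disc. Hence every label which occurs while $X$ is applied to $\Omega$ satisfies $Lc(\lambda)\le J$, for some $J=O(n^2)$ independent of $k$. We may assume that all projections have $j\le J$, since otherwise the amplitude vanishes. For $\kappa>J$ and $z=z_\kappa$, the numbers $1,z,\dots,z^J$ are distinct. So by (c), on the states which occur,

$$
P_{e,j}=\prod_{\substack{0\le i\le J\\ i\ne j}}\frac{T_e-z^i}{z^j-z^i}.\tag{4}
$$

Up to a sign and a power of $z$, the denominator is $(z;z)_j(z;z)_{J-j}$, which divides $(z;z)_J$. Thus $(z;z)_JP_{e,j}$ is a polynomial of degree $J$ in $T_e$, whose coefficients are Laurent polynomials in $z$ of degree $O(J^2)$.

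Substitute (4) for every projection. Then $(z;z)_J^{\,r}X\Omega$ becomes a linear combination of framed links in $\mathcal N$, with coefficients of degree $O(rJ^2)=O(n^5)$. Each link consists of the curves of $X$, stacked in successive layers. At most $rJ$ full twists are inserted, each acting on the strands in some inner layers of a tube.

To count crossings, make the tubes very thin and take a generic projection. The untwisted link is a polygon with $O(n)$ sides, so it has a diagram with $O(n^2)$ crossings and extrema. Twists of nested bundles commute. They can therefore be placed one after another, along a part of the tube which nothing else crosses. Each adds $O(n^2)$ crossings and extrema, so by (d) the link invariant has degree $O(n^2rJ)=O(n^5)$.

Evaluation in $\mathbb R^3$ respects the local relations and sends $\Omega$ to 1. Applying it to $X\Omega$ defines $A_X$ and proves 1.

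By linearity, $R_X(z)$ is the value of the untwisted diagram with the matrices (4) inserted on the appropriate bundles. By (e),

$$
\frac{T_e-z^i}{z^j-z^i}\longrightarrow\frac{L\mathbf C-i}{j-i}\qquad(z\to1).
$$

So the matrices (4) tend to the spectral projections of the classical Casimir, and the rest of the diagram tends to the classical contraction of indices. The limit is the value of the function $X\Omega\in\mathcal H_\infty$ at the trivial gauge field. This function is the constant $\langle X\rangle_\infty$, which proves 2.

Finally, a reflection reverses the sense of each twist. By (d), $R_X(1/z)$ is therefore given by the above construction for $\sigma X$, with $T_e^{-1}$ and $z^{-1}$ in place of $T_e$ and $z$ in (4). At $z=z_\kappa$ this is the same projection $P_{e,j}$. The two sides of 3 thus agree at infinitely many points. $\square$

We have not estimated the coefficients of $A_X$, and they are large. Only the degree will be needed. We recall Markov's inequality [19]: a polynomial $p$ of degree at most $D$ on an interval of length $\ell$ satisfies $\|p'\|_\infty\le(2D^2/\ell)\,\|p\|_\infty$. The next statement is modelled on the master inequalities of [13].

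**Proposition 4.3.** *Let $\Psi$ be an amplitude of length $n$, with $|\Psi_k|\le\delta$ for all $k\ge k_0$. There are numbers $\nu_j(\Psi)$, linear in $\Psi$, such that*

$$
\nu_0(\Psi)=\Psi_\infty,\qquad\nu_j(\sigma\Psi)=(-1)^j\nu_j(\Psi),\qquad|\nu_j(\Psi)|\le C\delta\,(Cn^{20})^j,
$$

*and for all $m\ge1$ and $k\ge k_0$,*

$$
\Big|\Psi_k-\sum_{j<m}\nu_j(\Psi)\,\kappa^{-j}\Big|\le\delta\,\Big(\frac{Cn^{20}}{\kappa}\Big)^m .\tag{5}
$$

**Proof.** We may take $\delta=1$. Put $R=\sum_X\xi_XR_X$, and let $\nu_j$ be the Taylor coefficients at $u=0$ of

$$
\phi(u)=R(e^{i\pi u/L}).
$$

Lemma 4.2 gives the first two assertions, and $\Psi_k=\phi(1/\kappa)$ for $\kappa>J$.

Since $R$ is regular at 1, we can cancel the factor $(1-z)^{rJ}$ and write $R=A/Q$, where

$$
Q(z)=\prod_{j=1}^J\Big(\frac{1+z+\dots+z^{j-1}}{j}\Big)^r .
$$

Here $A$ is a Laurent polynomial. Choose an integer $D=O(n^5)$, with $D\ge J$, which bounds the degrees of $A$ and $Q$. The coefficients of $Q$ are nonnegative and sum to 1. Hence

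$$
|Q(e^{ix})-1|\le e^{D|x|}-1\le\tfrac12\qquad\text{for complex }|x|\le\frac1{3D}.\tag{6}
$$

With $w=\tan(x/2)$, the function $p(w)=(1+w^2)^DA(e^{ix})$ is a polynomial of degree at most $2D$. Let $w_\kappa=\tan(\pi/(2L\kappa))$ and $K=K_0D^2$, where $K_0\ge16$ is a sufficiently large fixed integer. The hypothesis and (6) give $|p(w_\kappa)|\le2$ for all $\kappa\ge K$.

Every point of $I=[0,w_K]$ is within $w_K/K$ of one of these points $w_\kappa$. By Markov's inequality,

$$
\|p\|_I\le2+\frac{8D^2}{K}\|p\|_I,
$$

and so $\|p\|_I\le4$. Applying the inequality repeatedly, we get $|p^{(j)}(0)|\le4(8D^2/w_K)^j$. Summing the Taylor series gives $|p(w)|\le4e$ for complex $|w|\le w_K/(8D^2)$.

Together with (6), this shows that $\phi$ is holomorphic and bounded by a constant $C_0$ on a disc $|u|\le\varrho$ with $\varrho=1/(Cn^{20})$. Decreasing $\varrho$ by a constant factor, we may assume $1/\varrho>J$. Cauchy's estimate gives $|\nu_j|\le C_0\varrho^{-j}$.

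If $\varrho\kappa\ge2$, the left side of (5) is a Taylor remainder of $\phi$, and it is at most $2C_0(\varrho\kappa)^{-m}$. If $\varrho\kappa<2$, it is at most

$$
1+C_0\sum_{j<m}(\varrho\kappa)^{-j}\le(1+mC_0)\Big(\frac{2}{\varrho\kappa}\Big)^m .
$$

Both bounds imply (5). $\square$

To apply this to the time evolution, we need amplitudes whose length does not grow with the volume. They are provided by the argument of Lieb and Robinson [20]. We include it because $\mathcal H_k$ is not a tensor product over sites.

**Lemma 4.4.** *For each integer $M\ge1$ there is an amplitude $\Phi^M$ of length at most $C(t+M)^{d+1}$ such that*

$$
|F_k(t)-\Phi^M_k|\le Ce^{-M}\qquad\text{for all }k_0\le k\le\infty .
$$

**Proof.** Let $U_E(t)=\exp\big(-i\sum_eC_e\int_0^ta_e\big)$ and $O'=U_E(t)^*OU_E(t)$. Then $F_k(t)=\langle W\Omega,O'W\Omega\rangle$, where $W=W(t,0)$ is the propagator of $\sum_ph_p$, with

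$$
h_p(u)=U_E(u)^*\big(b_p(u)B_p+\overline{b_p(u)}B_p^*\big)U_E(u),\qquad\|h_p\|\le2\dim V .
$$

For $k=\infty$, derivatives and integrals are taken in the strong sense.

The operator $h_p$ lies in the algebra $\mathcal A_p$ generated by $B_p$, $B_p^*$ and the bounded functions of $C_e$ for the four edges of $p$. Write $p'\sim p$ if $p'$ equals $p$ or shares an edge with it. There are at most 13 such $p'$, and by (b) all other $\mathcal A_{p'}$ commute with $\mathcal A_p$. Likewise, $O'$ commutes with all $\mathcal A_p$ except boundedly many near $o$.

Let $W_\ell$ be the propagator which retains only the plaquettes within distance $\ell$ of $o$. By Duhamel's formula,

$$
\|W^*O'W-W_\ell^*O'W_\ell\|\le\int_0^t\sum_{p\ \rm discarded}\big\|[h_p(v),\,W_\ell(t,v)^*O'W_\ell(t,v)]\big\|\,dv.\tag{7}
$$

Fix $v$ and an operator $Y$. Let $g_p(u)$ be the supremum of $\|[W_\ell(u,v)^*ZW_\ell(u,v),Y]\|$ over $Z\in\mathcal A_p$ with $\|Z\|\le1$. Differentiate the commutator in $u$ and use the Jacobi identity. One of the two resulting terms preserves the norm, and the other gives

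$$
g_p(u)\le g_p(v)+4\dim V\sum_{p'\sim p}\int_v^ug_{p'}(u')\,du' .
$$

The same inequality holds with $O'$ in place of $Z$, up to a factor $\|O\|$, with the sum taken over the plaquettes near $o$.

Iterating, we obtain a sum over chains of adjacent plaquettes which start near $o$. There are at most $C\,13^l$ chains of length $l$. For $Y=h_p(v)$ with $p$ discarded, a chain contributes only if it ends at some $p'\sim p$. This requires $l\ge\ell-C$, and it happens for at most 13 plaquettes $p$. So (7) is at most

$$
Ct\sum_{l\ge\ell-C}\frac{(52\,t\dim V)^l}{l!}\le Ce^{Ct-\ell}.
$$

A suitable $\ell=O(t+M)$ makes this at most $Ce^{-M}$.

The generator of $W_\ell$ has norm at most $\mu=C\ell^d$. The term of order $l$ in its Dyson series has norm at most $(\mu t)^l/l!$, which is at most $e^{-l}$ for $l\ge e^2\mu t$. Truncating the series at order $M+\lceil e^2\mu t\rceil=O((t+M)^{d+1})$ therefore changes $W_\ell$ by at most $e^{-M}$.

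Let $\Phi^M_k$ be the expectation value of $O'$ in the state obtained from $\Omega$ by the truncated series. Each $h_p$, and also $O'$, is a sum of at most two products of boundedly many curve operators and functions of the $C_e$. We expand these functions in the projections $P_{e,j}$, of which only finitely many contribute, and carry out the time integrals. This shows that $\Phi^M$ is an amplitude of the stated length. $\square$

We can now state the main result. We say that the data $(\Gamma,H,O)$ are *reflection symmetric* if they are unchanged when all edges and oriented curves are replaced by their images under some reflection of $\mathbb Z^3$. For $d=2$ this is automatic if $O$ is built from plaquette and electric operators, since we can reflect in the plane of the lattice. For $d=3$ it holds, for instance, for constant real couplings on a box, if $O$ is a plaquette or electric operator lying in a symmetry plane.

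**Theorem 4.5.** *Let $\alpha=20(d+1)$. For every graph $\Gamma$, Hamiltonian (3), local observable $O$ and time $t$, there are numbers $c_j$, with $c_0=F_\infty(t)$, such that*

$$
\Big|F_k(t)-\sum_{j<m}c_j\,\kappa^{-j}\Big|\le\Big(\frac{C\,(t+m)^\alpha}{\kappa}\Big)^m\qquad\text{for all }m\ge1,\ k\ge k_0.\tag{8}
$$

*The constant $C$ depends only on $G$, $V$ and $s$. If the data are reflection symmetric, then $c_j=0$ for odd $j$, and in particular*

$$
|F_k(t)-F_\infty(t)|\le C(1+t)^{2\alpha}\kappa^{-2}.
$$

**Proof.** Put $\Psi^1=\Phi^1$ and $\Psi^M=\Phi^M-\Phi^{M-1}$ for $M\ge2$. By Lemma 4.4, $F_k(t)=\sum_M\Psi_k^M$ for $k_0\le k\le\infty$. Moreover $|\Psi^M_k|\le Ce^{-M}$, and $\Psi^M$ has length at most $C(t+M)^{d+1}$.

By Proposition 4.3, the series $c_j=\sum_M\nu_j(\Psi^M)$ converges, and $c_0=F_\infty(t)$. The left side of (8) is at most

$$
\sum_{M\ge1}Ce^{-M}\Big(\frac{C(t+M)^\alpha}{\kappa}\Big)^m .
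$$

The function $e^{-M/2}(t+M)^{\alpha m}$ decreases for $M\ge2\alpha m$, so it is bounded by $(t+2\alpha m)^{\alpha m}$. This proves (8).

For the reflected data we may use the amplitudes $\sigma\Psi^M$, which give the coefficients $(-1)^jc_j$. The coefficients of an asymptotic expansion are unique. So the odd ones vanish if the data are symmetric, and the last bound is the case $m=2$. $\square$

The rate $\kappa^{-2}$ cannot be improved, for any gauge group and any value of the coupling.

**Theorem 4.6.** *Let $\Gamma\subset\mathbb Z^2$ contain two plaquettes with a common edge $e$. Take constant real couplings $a$ and $b\neq0$ in (3), and $O=P_{e,0}$. Then, as $t\to0$,*

$$
c_2=\eta\,\frac{\pi^2h^\vee c(V)}{3(\dim V)^2}\,b^4t^4+O(t^5),
$$

*where $\eta=16$ if $V$ is self-dual and $\eta=2$ otherwise. Hence for each sufficiently small $t>0$, the error $F_k(t)-F_\infty(t)$ is asymptotic to a positive multiple of $k^{-2}$.*

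**Proof.** Here constants may depend on $\Gamma$ and $a$. In the interaction picture, write $F_k(t)=\sum_l\Psi^{[l]}_k$, where $\Psi^{[l]}$ collects the terms with $l$ plaquette operators. It is an amplitude of length at most $C(l+1)$, bounded by $(Ct)^l/l!$. By Proposition 4.3, $c_2=\sum_l\nu_2(\Psi^{[l]})$, and the terms with $l\ge5$ contribute $O(t^5)$.

Consider a word with at most three plaquette operators. If some plaquette occurs exactly once, then one of its edges belongs to none of the other plaquettes in the word. This edge carries nonzero flux, so the amplitude vanishes. Otherwise only one plaquette is involved. The amplitude is then determined by fusion coefficients, and it is independent of $k$ for large $k$. Thus $\nu_2(\Psi^{[l]})=0$ for $l\le3$.

For $l=4$ finitely many words occur. Replacing $a$ by 0 changes their coefficients by $O(t^5)$. For $a=0$ the other plaquette terms commute with $O$ and drop out, and the derivation of (1) gives

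$$
F_k(t)=\sum_\lambda|\psi_\lambda|^4\,d_\lambda^{-2}.
$$

Here $\psi_\lambda$ is the coefficient of the loop with colour $\lambda$ in $e^{-itb(B_p+B_p^*)}$.

The Taylor coefficients of $\psi_0$ are independent of $k$ for large $k$. The labels $V$ and $V^*$ contribute $\eta b^4t^4d_V^{-2}+O(t^5)$, and all other nonzero labels contribute $O(t^8)$. Finally, (2) and the identity $\sum_{\beta>0}(x,\beta)^2=h^\vee(x,x)$ give

$$
d_V^{-2}=(\dim V)^{-2}\Big(1+\frac{\pi^2h^\vee c(V)}{3\kappa^2}+O(\kappa^{-4})\Big).\qquad\square
$$

For $SU(2)$, with $V$ the spin $\frac12$ representation and $b=-\frac12$, the leading term is $\pi^2t^4/4$. This agrees with Proposition 2.1.

We now remove the power law by combining several levels. The weights must be kept small, since they multiply the statistical error of each simulation. The same issue arises in the extrapolation of Trotter errors [21].

**Theorem 4.7.** *Let $0<\varepsilon<1$ and $m=\lceil\log(2/\varepsilon)\rceil$. There are levels $k_1,\dots,k_m\le C(t+m)^{2\alpha}$ and real weights $w_1,\dots,w_m$, with $\sum_i|w_i|\le2$, such that*

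$$
\Big|F_\infty(t)-\sum_{i=1}^mw_i\,F_{k_i}(t)\Big|\le\varepsilon .
$$

*The levels and weights depend only on $G,V,s,d,t$ and $\varepsilon$. They work simultaneously for all graphs, couplings and local observables.*

**Proof.** Let $A=C(t+m)^\alpha$ be the numerator in (8), and let $K$ be the least integer exceeding $eA$, $4m^2$ and $k_0+h^\vee$. Every point of $[0,1/K]$ is within $K^{-2}$ of some $1/\kappa$ with $K\le\kappa\le K^2$. For a real polynomial $p$ of degree less than $m$, Markov's inequality therefore gives

$$
|p(0)|\le\|p\|_{[0,1/K]}\le2\max_{K\le\kappa\le K^2}|p(1/\kappa)| .
$$

By the Hahn–Banach theorem there are real numbers $w_\kappa$, with $\sum|w_\kappa|\le2$, such that

$$
\sum_\kappa w_\kappa\,p(1/\kappa)=p(0)\qquad\text{for all such }p.
$$

Minimizing $\sum|w_\kappa|$ subject to these $m$ equations is a linear program, and a basic optimal solution has at most $m$ nonzero weights. These weights reproduce $c_0$ from the polynomial in (8). The remaining error is at most $2(A/K)^m\le2e^{-m}\le\varepsilon$. $\square$

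## 5 Conclusion

For local observables in real time, the quantum group regularization converges to the Kogut–Susskind theory uniformly in the volume. With a reflection symmetry, the worst-case rate is exactly $k^{-2}$. Extrapolation in the level recovers the polylogarithmic dependence on the accuracy which is known for the electric cutoff, while each simulation keeps its unitary recoupling moves. The number of labels on a link is polynomial in $k$, so $O(\log(2+t+\log(1/\varepsilon)))$ qubits suffice to store one.

The exponent $\alpha$ is large and has not been optimized, so our bounds do not indicate which levels are enough in practice. In particular, they do not decide whether $k\sim1/g$ suffices at weak coupling, as suggested by the variational results of [4]. We have treated pure gauge theory with the undeformed Casimir in the electric term, and states reached from the electric vacuum in finite time. Ground states at weak coupling and theories with matter remain open.
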